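\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,textwidth=158mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\mathrm{id}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=3pt,topsep=4pt}

\title[Core metrics and noncollapsed topology]{Optimal core metrics and noncollapsed topology in positive intermediate Ricci curvature}
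\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how much topology is compatible with positive intermediate Ricci curvature, $\Ric_k>0$, when the volume does not collapse. We show that every linear $S^b$-bundle over $S^a$, with $a,b\ge2$, has a $k$-core metric for $k\ge\max\{a,b\}+1$. Unless the total space is a homology sphere, no smaller $k$ is possible. As a consequence, for every $n\ge4$ and $n/2+1\le k\le n-1$ there are closed simply connected $n$-manifolds with $\Ric_k>0$, a common diameter bound, a common positive lower volume bound, and unbounded Betti numbers. Thus the Grove--Petersen finiteness theorem has no analogue in this range. In the same range we construct complete manifolds with $\Ric_k>0$, Euclidean volume growth, and infinite topological type. These results carry the examples of Perelman and Menguy from Ricci curvature down to the smallest $k$ for which a strictly convex domain with spherical boundary can have nontrivial homology. The finiteness question for $2\le k\le(n+1)/2$ is not treated.
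\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A lower bound for sectional curvature limits the topology of a closed manifold in two ways. Together with a diameter bound it controls the Betti numbers, by Gromov \cite{Gromov}. If the volume is also bounded below, only finitely many homotopy types occur, by Grove--Petersen \cite{GP}. Neither statement holds for Ricci curvature. Sha--Yang disproved the first with collapsing examples \cite{SY1,SY2}. Perelman disproved the second with noncollapsing metrics of positive Ricci curvature on connected sums of complex projective planes \cite{Perelman}. Menguy then found a complete four-manifold with positive Ricci curvature, Euclidean volume growth, and infinite topological type \cite{Menguy}.

The intermediate conditions $\Ric_k>0$ join positive sectional curvature, at $k=1$, to positive Ricci curvature, at $k=n-1$. Their topological study goes back to Wu \cite{Wu} and Shen \cite{Shen}. It is natural to ask for which $k$ the finiteness theorems survive. Reiser--Wraith proved that Gromov's bound fails for $k\ge\lfloor n/2\rfloor+2$ \cite{RWGromov}. Their examples come from surgeries on thin products and do not provide a lower volume bound.

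The noncollapsed question asks for more. In Perelman's method each unit of topology is placed inside a small domain with round convex boundary. Burdick called the metric on such a domain a core metric \cite{Burdick1}, and Reiser--Wraith extended the notion to $\Ric_k$ \cite{RWsums}. Wu's theorem shows that such a domain has trivial reduced homology when $k\le(n+1)/2$. We prove that in every dimension $n\ge4$ this is the only restriction on $k$, and we obtain the analogues of both noncollapsed examples.

\subsection{Standing conventions and notation}
A Riemannian $n$-manifold has $\Ric_k>0$, where $1\le k\le n-1$, if
\[
 \sum_{i=1}^k\sec(e_0,e_i)>0
\]
for all orthonormal vectors $e_0,\dots,e_k$. A symmetric endomorphism is \emph{$k$-positive} if the sum of any $k$ of its eigenvalues is positive. Equivalently, its trace on every $k$-dimensional subspace is positive. Thus $\Ric_k>0$ means that the Jacobi operator of each unit vector $e_0$ is $k$-positive on $e_0^\perp$. The condition becomes weaker as $k$ increases.

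The second fundamental form $\II$ of a boundary is taken with respect to the outward normal, with the sign for which a Euclidean ball has $\II>0$. An inequality $\II\ge c$ refers to all principal curvatures. The unit round metric on $S^q$ is $g_{S^q}$.

Let $M^n$ be closed and connected, let $\varphi:D^n\to M$ be an embedding, and put $M^\circ=M\setminus\varphi(\operatorname{int}D^n)$. A \emph{$k$-core metric} for $M$ is a metric on $M^\circ$ with $\Ric_k>0$ and $\II>0$, such that $\varphi$ restricts to a homothety from the round sphere $S^{n-1}$ onto $\partial M^\circ$.

\subsection{The main results}

\begin{theorem}[Core metrics on sphere bundles]\label{thm:core}
Let $a,b\ge2$, and let $E$ be the total space of a linear $S^b$-bundle over $S^a$.
\begin{enumerate}
\item $E$ has a $k$-core metric whenever $\max\{a,b\}+1\le k\le a+b-1$.
\item If $E$ is not an integral homology sphere, it has no $k$-core metric with $k\le\max\{a,b\}$.
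\end{enumerate}
\end{theorem}

In particular, $S^m\times S^m$ has an $(m+1)$-core metric and no $m$-core metric.

\begin{theorem}[Closed noncollapsed examples]\label{thm:closed}
Let $n\ge4$ and $n/2+1\le k\le n-1$. There is $v(n)>0$ such that, for every $N\ge1$, the connected sum of $N$ copies of $S^{\lfloor n/2\rfloor}\times S^{\lceil n/2\rceil}$ has a metric with
\[
 \Ric_k>0,\qquad \vol\ge v(n),\qquad \diam\le2\pi+2 .
\]
\end{theorem}

\begin{theorem}[Complete noncollapsed examples]\label{thm:open}
Let $n\ge4$ and $n/2+1\le k\le n-1$. There is a complete simply connected $n$-manifold $M$ with $\Ric_k>0$ such that
\[
 \lim_{R\to\infty}\frac{\vol B(p,R)}{R^n}>0,
 \qquad b_{\lfloor n/2\rfloor}(M)=\infty .
\]
\end{theorem}

\begin{corollary}\label{cor:finite}
For $n\ge4$ and $n/2+1\le k\le n-1$, the Grove--Petersen theorem becomes false if the lower sectional curvature bound is replaced by $\Ric_k>0$. It fails already for rational homology groups of simply connected manifolds.
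\end{corollary}

\subsection{Relation to earlier results}
For $k=n-1$, core metrics on sphere bundles are due to Burdick and Reiser \cite{Burdick2,Reiser}. For smaller $k$, Reiser--Wraith constructed optimal core metrics on projective spaces, including a $5$-core metric on $\mathbb{HP}^2$ and a $9$-core metric on the Cayley plane \cite{RWsums}. Their work therefore gives unbounded Betti numbers at $k=n/2+1$ in dimensions $8$ and $16$. To our knowledge, Theorems~\ref{thm:closed} and~\ref{thm:open} are the first results of their kind for $k<n-1$. Part (ii) of Theorem~\ref{thm:core} is a direct application of Wu's theorem.

The scheme of a sphere with many holes, joined by necks to convex pieces, is Perelman's \cite{Perelman}. Reiser--Wraith observed that it can be carried out with $\Ric_2>0$ \cite{RWsums}. Cones over a slowly varying family of cross-sections were used for Ricci curvature by Colding--Naber \cite{CN}. We prove the version of the neck that we need. It accepts nonround boundaries and loses arbitrarily little area, which is what permits the infinite iteration in Theorem~\ref{thm:open}.

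The step that produces the optimal $k$ is in Section~\ref{sec:core}. We build the neck in dimension $b+1$, multiply it by $S^{a-1}$, and close its inner end by the surgery of Sha--Yang. The product satisfies the required inequality except at frames in which one vector is tangent to $S^{a-1}$ and the others span the whole base. At such a frame the curvature sum of a warped product is $-\Delta u/u$. A superharmonic warping function therefore suffices, and no sign is needed on its Hessian.

\section{Common geometric tools}\label{sec:tools}

\subsection{Results used from the literature}
Besides the standard curvature formulas for hypersurfaces, warped products and Riemannian submersions \cite{Besse}, and the Bishop--Gromov inequality, we use three results.

\begin{theorem}[Reiser--Wraith {\cite[Theorem A]{RWglue}}]\label{thm:glue}
Let two Riemannian $n$-manifolds with $\Ric_k>0$ be glued by an isometry between compact boundary components. Suppose that the sum of the two second fundamental forms is positive definite. Then the glued manifold has a smooth metric with $\Ric_k>0$ that equals the given metrics outside an arbitrarily small neighborhood of the gluing hypersurface.
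\end{theorem}

\begin{theorem}[Wu \cite{Wu}; see also Sha \cite{Sha}]\label{thm:wu}
A compact connected manifold with nonempty boundary, $\Ric_k>0$ and $\II>0$ has the homotopy type of a CW complex of dimension at most $k-1$.
\end{theorem}

The third is the inradius estimate \cite{Kasue}. In a compact connected manifold with nonempty boundary, $\Ric\ge0$ and $\II\ge c>0$, every point lies within distance $1/c$ of the boundary.

We also use the following elementary observation.

\begin{lemma}\label{lem:perturb}
Let $F_\delta=F_0+\delta F_1+O(\delta^2)$ uniformly on a compact space, with $F_0,F_1$ continuous. If $F_0\ge0$ everywhere and $F_1>0$ on the zero set of $F_0$, then $F_\delta>0$ for all small $\delta>0$.
\end{lemma}
\begin{proof}
The function $F_1$ has a positive lower bound on a neighborhood of the zero set. Outside that neighborhood $F_0$ has a positive lower bound.
\end{proof}

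\subsection{Products with a sphere}

\begin{lemma}\label{lem:product}
Suppose that $Q$ has $\Ric_j>0$, and give $S^p$, $p\ge1$, a round metric. Let $k\ge\max\{j+p,\dim Q\}$. Then every orthonormal frame $e_0,\dots,e_k$ of $Q\times S^p$ satisfies
\[
 \sum_{i=1}^k\sec(e_0,e_i)\ge0 .
\]
Equality holds only if $e_0$ is tangent to $S^p$ and $e_1,\dots,e_k$ form a basis of the tangent space of $Q$. In particular $\Ric_k>0$ if also $k>\dim Q$.
\end{lemma}
\begin{proof}
Write $e_0=X+V$, with $X$ tangent to $Q$ and $V$ tangent to $S^p$. Suppose $X\ne0$. The eigenvalues of the Jacobi operator on $e_0^\perp$ are then those of the Jacobi operator of $X$ on $X^\perp\subset TQ$, together with $p$ nonnegative numbers. Any $k$ eigenvalues include at least $j$ of the first kind, so their sum is positive. If $X=0$, the Jacobi operator is nonnegative on $e_0^\perp$ and its kernel is $TQ$. Its trace on a $k$-dimensional subspace vanishes only when that subspace lies in $TQ$.
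\end{proof}

\subsection{Slowly varying cones}

\begin{lemma}\label{lem:neck}
Let $g_t$, $0\le t\le1$, be a smooth path of metrics on a closed manifold $L$ of dimension at least two. Assume that $\sec_{g_t}>1$ and that $-g_t^{-1}\dot g_t$ is $2$-positive. Given $\eta,s_0>0$, there is a metric with $\Ric_2>0$ on $L\times[0,1]$ such that
\begin{enumerate}
\item $L\times\{1\}$ has induced metric $g_1$ and $\II\ge1-\eta$;
\item $L\times\{0\}$ has induced metric $s^2g_0$ and $\II\ge-(1+\eta)/s$, for some $s\in(0,s_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\delta>0$ put $s=e^{-1/\delta}$ and consider
\[
 dr^2+r^2g_{t(r)},\qquad t(r)=1+\delta\log r,\qquad s\le r\le1 .
\]
With $P=\frac12g_t^{-1}\dot g_t$, the shape operator of a level set of $r$ is $S=r^{-1}(I+\delta P)$. This gives (i) and (ii) for small $\delta$.

By the Riccati equation, the Jacobi operator of $\partial_r$ is
\begin{equation}\label{eq:radial}
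 -\partial_rS-S^2=r^{-2}\bigl(-\delta P-\delta^2(\dot P+P^2)\bigr).
\end{equation}
The Gauss and Codazzi equations give the other components. They show that, in orthonormal frames, $r^2$ times the curvature tensor is a polynomial in $\delta$ whose coefficients depend only on the point of $L$ and on $t$. Its constant term is the curvature tensor of the cone over $g_t$ at radius one.

The constant term has nonnegative sectional curvature. Since $\sec_{g_t}>1$, it vanishes exactly on the planes that contain $\partial_r$. Hence the constant term of
\[
 r^2\bigl(\sec(e_0,e_1)+\sec(e_0,e_2)\bigr)
\]
is nonnegative, and vanishes only for $e_0=\pm\partial_r$. At these frames \eqref{eq:radial} shows that the coefficient of $\delta$ is the trace of $-P$ on $\operatorname{span}(e_1,e_2)$, which is positive. Apply Lemma~\ref{lem:perturb} on the compact space of frames over $L\times[0,1]$.
\end{proof}

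\subsection{Doubly warped spheres}\label{sec:spheres}
A \emph{profile} is a concave function $\Phi$ on $[0,1]$ that is the restriction of a smooth odd function and satisfies $\Phi'>0$ and $\Phi'(0)=1$. Convex combinations of profiles are profiles. Concavity gives $\Phi(w)\le w$ and $\Phi'\le1$. It also shows that the continuous function
\[
 \kappa_\Phi(w)=\frac{w\Phi'(w)}{\Phi(w)}
\]
takes values in $(0,1]$.

Let $p\ge0$ and $q\ge1$. Write points of $S^{p+q+2}$ as $(z_0,\xi,\zeta)\in\R\times\R^{p+1}\times\R^{q+1}$, and put $z=|\xi|$, $w=|\zeta|$. Then $(z_0,z,w)\in S^2$. For profiles $\Psi,\Phi$ define
\begin{equation}\label{eq:doubly}
 g_{\Psi,\Phi}=g_{S^2}+\Psi(z)^2g_{S^p}+\Phi(w)^2g_{S^q}.
\end{equation}
This metric is smooth. Indeed, it is the restriction to the sphere of the product of $dz_0^2$ with two smooth rotationally symmetric metrics on unit disks.

When $p=0$ we take $\Psi=\id$, let $z=\xi$ be signed, and write $g_\Phi$ for the metric on $S^{q+2}$. Rotations of the $(z_0,z)$-plane are isometries of $g_\Phi$.

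For $0<R<\pi/2$ let $C(R)=\{z_0\ge\cos R\}$. For $g_\Phi$, the images of $C(R)$ under the above rotations are called \emph{caps of radius $R$}. Their centers lie on the circle $\{\zeta=0\}$.

\begin{lemma}\label{lem:sphere}
Suppose that $0<\beta\le(\min\kappa_\Psi)(\min\kappa_\Phi)$. Then $g_{\Psi,\Phi}$ has $\sec\ge\beta$. The boundary of $C(R)$ satisfies
\[
 \beta\cot R\le\II\le\cot R,
\]
and its induced metric has $\sec\ge\beta+\beta^2\cot^2R$.
\end{lemma}
\begin{proof}
It suffices to work on the dense set where $zw\ne0$. On $S^2$ we have
\[
 \Hess w=-wg_{S^2},\qquad |\nabla w|^2=1-w^2,\qquad
 \langle\nabla z,\nabla w\rangle=-zw .
\]
The curvature operator of \eqref{eq:doubly} is block diagonal. On $\Lambda^2TS^2$ it is the identity. On $TS^2\otimes TS^q$ it is given by
\[
 -\frac{\Hess\Phi(w)}{\Phi}=\kappa_\Phi\,g_{S^2}-\frac{\Phi''}{\Phi}\,dw^2\ge\kappa_\Phi\,g_{S^2}.
\]
On $\Lambda^2TS^q$ it equals
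\[
 \frac{1-(\Phi')^2(1-w^2)}{\Phi^2}\ge\frac{w^2}{\Phi^2}\ge1 .
\]
The corresponding blocks for $\Psi$ are estimated in the same way. On $TS^p\otimes TS^q$ it equals $\Psi'\Phi'zw/(\Psi\Phi)=\kappa_\Psi\kappa_\Phi$. This proves the first assertion.

Use polar coordinates $(z_0,z,w)=(\cos r,\sin r\cos\theta,\sin r\sin\theta)$. The principal curvatures of $\{r=R\}$ are $\cot R$, $\kappa_\Psi\cot R$ and $\kappa_\Phi\cot R$. The last assertion follows from the Gauss equation.
\end{proof}

\section{Necks with arbitrarily small loss of area}\label{sec:necks}

Throughout this section $q\ge1$.

\subsection{Area coordinates}
Write points of $S^{q+1}$ as $(x,\sqrt{1-x^2}\,y)$, with $x\in[-1,1]$ and $y\in S^q$. Let $H$ be a smooth positive function on $[-1,1]$ with $H(-1)=H(1)$. Put
\begin{equation}\label{eq:gH}
 A=A(H)=H(\pm1),\qquad \Theta=(1-x^2)H,\qquad
 g_H=\frac{A^2}{\Theta}\,dx^2+\Theta\,g_{S^q}.
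\end{equation}
This is a smooth metric, since
\[
 g_H=H\,g_{S^{q+1}}+\frac{A^2-H^2}{(1-x^2)H}\,dx^2
\]
and the last coefficient is smooth on $[-1,1]$. The constant function $H\equiv A$ gives the round metric of radius $\sqrt A$. For $q=1$ the area of $g_H$ is $4\pi A$.

Conversely, a smooth rotationally symmetric metric $ds^2+v(s)^2g_{S^q}$, $0\le s\le L$, takes the form \eqref{eq:gH} under the substitution
\begin{equation}\label{eq:area}
 2A=\int_0^Lv\,ds,\qquad x=-1+\frac1A\int_0^sv\,ds,\qquad\Theta=v^2 .
\end{equation}
Near either pole, $x$ and $\Theta$ are smooth functions of the squared distance to the pole, and $x$ has nonzero derivative in that variable. Thus $\Theta$ is smooth in $x$, with $\Theta'(\mp1)=\pm2A$. The substitution is a diffeomorphism of the sphere that only reparametrizes the polar angle. Linear interpolation of this reparametrization is an isotopy to the identity. Such substitutions therefore do not affect the diffeomorphism types of the gluings below.

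We call $H$, or $g_H$, \emph{admissible} if $g_H$ has $\sec>1$.

\begin{lemma}\label{lem:path}
\leavevmode
\begin{enumerate}
\item $H$ is admissible if and only if $-\Theta''>2A^2$ on $[-1,1]$. In that case $H>A^2$ on $[-1,1]$, and so $A<1$.
\item If $H_0,H_1$ are admissible and $H_0>H_1$ on $[-1,1]$, then the metrics defined by $H_t=(1-t)H_0+tH_1$ satisfy the hypotheses of Lemma~\ref{lem:neck}.
\end{enumerate}
\end{lemma}
\begin{proof}
In arclength, $v_s=\Theta'/(2A)$. The radial curvature is therefore
\[
 -\frac{v_{ss}}v=-\frac{\Theta''}{2A^2},
\]
and at a pole its limit is the curvature of every plane. This proves necessity in (i).

Conversely, suppose that the radial curvature exceeds one. The function $1-v_s^2-v^2$ vanishes at both poles. Its derivative $-2v_s(v_{ss}+v)$ has the sign of $v_s$. Since $v$ is strictly concave, the function is positive between the poles. Thus the tangential curvature $(1-v_s^2)/v^2$ also exceeds one. These two curvatures are the eigenvalues of the curvature operator, so $H$ is admissible.

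The function $\Theta-A^2(1-x^2)$ has negative second derivative and vanishes at $\pm1$. It is consequently positive in the interior and has nonzero slopes at the endpoints. This gives $H>A^2$.

For (ii), write $A_t=A(H_t)$. Convexity of the square gives
\[
 -\Theta_t''>2(1-t)A_0^2+2tA_1^2\ge2A_t^2 .
\]
Hence each $H_t$ is admissible. The endomorphism $g_t^{-1}\dot g_t$ has the eigenvalue $\dot H/H$ with multiplicity $q$, and the further eigenvalue $2\dot A/A-\dot H/H$. The sum of two eigenvalues is either $2\dot A/A$ or $2\dot H/H$. Both are negative on all of $[-1,1]$.
\end{proof}

\subsection{A family of nearly linear profiles}
Fix $\eps\in(0,1)$. For small $\rho>0$ set
\begin{equation}\label{eq:profile}
 \gamma=\frac{\rho^2}4,\qquad\beta=1-\gamma,\qquad
 \Phi(w)=w\Bigl(1+\frac{w^2}{\lambda^2}\Bigr)^{-\gamma/2},
\end{equation}
where $\lambda>0$ is determined by $\Phi(\sin\rho)=\eps\sin\rho$. With $\sigma=w/\lambda$,
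\[
 \kappa_\Phi=1-\frac{\gamma\sigma^2}{1+\sigma^2},\qquad
 \Phi''=-\frac{\gamma\sigma}{\lambda}\,
 \frac{3+\beta\sigma^2}{(1+\sigma^2)^{2+\gamma/2}} .
\]
Thus $\Phi$ is a profile with $\kappa_\Phi\ge\beta$. Note also that $\beta>\cos\rho$.

The bounds on $\kappa_\Phi$ say that $\Phi(w)/w$ is nonincreasing and $w^\gamma\,\Phi(w)/w$ is nondecreasing. Therefore
\begin{equation}\label{eq:bounds}
 \eps_\rho:=\eps(\sin\rho)^\gamma\le\frac{\Phi(w)}w\le1
 \quad(0\le w\le1),\qquad \lim_{\rho\to0}\eps_\rho=\eps .
\end{equation}
In particular, for small $\rho$,
\begin{equation}\label{eq:bilip}
 (\eps/2)^2g_{S^{q+2}}\le g_\Phi\le g_{S^{q+2}} .
\end{equation}

We need two rescaled boundaries of caps in $(S^{q+2},g_\Phi)$:
\begin{equation}\label{eq:links}
 g^{\mathrm{in}}=\Bigl(\frac\beta{\sin\rho}\Bigr)^2g_\Phi\big|_{\partial C(\rho)},
 \qquad
 g^{\mathrm{out}}=\bigl(\beta^2\cot10\rho\bigr)^2g_\Phi\big|_{\partial C(10\rho)} .
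\end{equation}
Both are admissible by Lemma~\ref{lem:sphere}. Their curvatures are at least $\beta^{-1}\sin^2\rho+\cos^2\rho$ and $\beta^{-2}$, respectively.

\begin{lemma}\label{lem:links}
Let $H$ represent either metric in \eqref{eq:links}. Then $A(H)\to\eps$ as $\rho\to0$. Moreover, if $H_0$ is admissible and $A(H_0)>\eps$, then $H<H_0$ on $[-1,1]$ for all small $\rho$.
\end{lemma}
\begin{proof}
Let $R=\rho$ or $R=10\rho$, as appropriate. The metric has the form
\[
 \ell^2\bigl(d\theta^2+e(\theta)^2\sin^2\theta\,g_{S^q}\bigr),\qquad
 e(\theta)=\frac{\Phi(\sin R\sin\theta)}{\sin R\sin\theta},\qquad0\le\theta\le\pi,
\]
where the constant $\ell$ tends to one. The function $e$ is symmetric about $\pi/2$ and nonincreasing on $[0,\pi/2]$. The two monotonicity properties above give
\[
 \eps_\rho\le e(\theta)\le\min\{1,\eps(\sin\theta)^{-\gamma}\}.
\]
Hence $e\to\eps$ boundedly, and uniformly on compact subsets of $(0,\pi)$. By \eqref{eq:area}, $A\to\eps$ and $x\to-\cos\theta$ uniformly.

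Put
\[
 I(\theta)=\int_0^\theta e(\vartheta)\sin\vartheta\,d\vartheta,\qquad
 J(\theta)=\int_\theta^\pi e(\vartheta)\sin\vartheta\,d\vartheta .
\]
Then $A(1+x)=\ell^2I$ and $A(1-x)=\ell^2J$. For $\theta\le\pi/2$ we have $I\ge e(\theta)(1-\cos\theta)$ and $J\ge\eps_\rho(1+\cos\theta)$. Consequently
\[
 H=\frac{A^2e(\theta)^2\sin^2\theta}{\ell^2IJ}
 \le\frac{A^2}{\ell^2\eps_\rho}\,e(\theta)=\bigl(\eps+o(1)\bigr)e(\theta).
\]
By symmetry this bound holds for all $\theta$. Thus $H\le\eps+o(1)$ on $[-1,1]$, and $H\le\eps^2+o(1)$ on each compact subset of $(-1,1)$.

Near the endpoints, $H_0$ is bounded below by a constant larger than $\eps$. On the rest of the interval, $H_0>A(H_0)^2>\eps^2$ by Lemma~\ref{lem:path}(i). The inequality $H<H_0$ follows.
\end{proof}

\subsection{Replacing a cap by a neck}

\begin{proposition}\label{prop:hole}
Let $H_0$ be admissible and let $0<\eps<A(H_0)$. For all sufficiently small $\rho$, define $\Phi$ by \eqref{eq:profile}. Given $\eta,s_0>0$, the complement in $S^{q+2}$ of an open cap of radius $\rho$ has a metric such that
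\begin{enumerate}
\item $\Ric_2>0$;
\item the metric equals $g_\Phi$ outside the concentric cap of radius $3\rho/2$;
\item the boundary has induced metric $s^2g_{H_0}$ and $\II\ge-(1+\eta)/s$, for some $s\in(0,s_0)$.
\end{enumerate}
The boundary parametrization in \textup{(iii)} is isotopic to the one given by polar coordinates. The threshold for $\rho$ depends only on $H_0$ and $\eps$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:links} and~\ref{lem:path}(ii), we can apply Lemma~\ref{lem:neck} to a path from $g_{H_0}$ to $g^{\mathrm{in}}$. Put $\mu=\beta/\sin\rho$. Since $\beta>\cos\rho$, we have $\mu>\cot\rho$. Choose the error $\eta'\le\eta$ in Lemma~\ref{lem:neck} so that $\mu(1-\eta')>\cot\rho$, and multiply the resulting metric by $\mu^{-2}$.

The outer boundary of this neck is isometric to $\partial C(\rho)$ and has $\II>\cot\rho$. The complement of the cap in $(S^{q+2},g_\Phi)$ has positive sectional curvature and $\II\ge-\cot\rho$, by Lemma~\ref{lem:sphere}. Theorem~\ref{thm:glue} joins the two pieces. The form of (iii) is invariant under scaling, and $s$ can be made arbitrarily small. Finally, attaching the neck only adds a collar.
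\end{proof}

By (ii), the construction can be performed simultaneously in several caps of radius $\rho$ whose concentric caps of radius $2\rho$ are disjoint. Each cap may have its own $H_0$, provided that $A(H_0)>\eps$.

\section{Core metrics on sphere bundles}\label{sec:core}

Fix $a,b\ge2$, and put
\[
 p=a-1,\qquad q=b-1,\qquad n=a+b,\qquad k=\max\{a,b\}+1 .
\]
It suffices to prove Theorem~\ref{thm:core}(i) for this $k$. Let $T:S^p\to\SO(b+1)$ be a smooth clutching map for $E$. We obtain $E$ from $S^n$ by surgery on a standard $p$-sphere. The parameters are chosen in the order in which they appear.

\subsection{The handle}
The first assertion below is an instance of the fiber-shrinking principle in \cite{RWbundles}. We include its short proof.

\begin{lemma}\label{lem:handle}
There are $f,\tau\in(0,1)$ and a metric on $D^a\times S^b$ with $\Ric_k>0$ and $\II\ge\tau$ such that the following holds. After the change of boundary trivialization given by $T$, the induced metric is
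\[
 \tfrac12g_{S^p}+f^2g_{S^b}.
\]
\end{lemma}
\begin{proof}
Regard $D^a$ as a ball of radius $\pi/4$ in the unit sphere $S^a$. Extend $T$ radially over a boundary collar. Choose an $\SO(b+1)$-connection on $D^a\times S^b$ that is trivial on a smaller collar in the trivialization twisted by $T$. Denote its curvature form by $\mathcal F$. Consider the connection metric with totally geodesic round fibers of radius $f$.

O'Neill's formulas \cite[Theorem 9.28]{Besse} give the following components of the curvature tensor in orthonormal frames.
\begin{enumerate}
\item The horizontal components are those of the unit sphere, up to $O(f^2)$.
\item The vertical components are those of the sphere of radius $f$.
\item Components with one vertical entry are $O(f)$, and those with three vertical entries vanish.
\item Components with horizontal entries $X,Y$ and vertical entries $V,W$ are constant multiples of $\langle\mathcal F(X,Y)V,W\rangle$, up to $O(f^2)$.
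\end{enumerate}
In (iv), vertical vectors are identified isometrically with vectors in $\R^{b+1}$. The leading term is skew in $X,Y$ and in $V,W$. Hence, for an orthonormal pair $X+V$, $Y+W$ and small $f$,
\begin{align*}
 \sec(X+V,Y+W)
 &\ge|X\wedge Y|^2+f^{-2}|V\wedge W|^2-C|X\wedge Y|\,|V\wedge W|-Cf\\
 &\ge\tfrac12|X\wedge Y|^2+|V\wedge W|^2-Cf,
\end{align*}
with $C$ independent of $f$. The first two terms of the last line are the curvature of a fixed product of round spheres of dimensions $a$ and $b$. That product has $\Ric_k>0$ by Lemma~\ref{lem:product}. Thus the connection metric has $\Ric_k>0$ for small $f$. Fix such an $f$.

On the smaller collar the metric is a product. Choose a function $\chi$ on $D^a$ that is supported in this collar, vanishes on the boundary, and has outward derivative one there. Replace the fiber radius by $f(1+\tau\chi)$. For small $\tau>0$ we still have $\Ric_k>0$. The induced boundary metric is unchanged. Its principal curvatures are one along $S^p$ and $\tau$ along $S^b$.
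\end{proof}

\subsection{The base of the neck}
Put $\nu=\tau f/3$. The constant function $H_0\equiv\nu^2$ is admissible. Fix $\eps<\nu^2$, and apply Proposition~\ref{prop:hole} in $S^{q+2}=S^{b+1}$ with
\[
 \eta=1,\qquad s_0=\tfrac14,\qquad 3\rho<\pi/12,
\]
to the cap centered at $(z_0,z,\zeta)=(1/\sqrt2,1/\sqrt2,0)$. Let $r$ denote the round distance to this center. On $\{r\le3\rho\}$ we have $z_0>1/2$ and $z>1/2$.

Let $\Omega$ be the part of the resulting manifold enclosed by $\{r=3\rho\}$. It is a connected compact $(b+1)$-manifold with $\Ric_2>0$. It carries the metric $g_\Phi$ near the annulus $\{2\rho\le r\le3\rho\}$. Its inner boundary $\partial_0\Omega$ is a round sphere of radius $s\nu$, with $\II\ge-2/s$ and $s<1/4$. Denote its outer boundary by $\partial_1\Omega$.

\begin{lemma}\label{lem:super}
There is a smooth function $U$ on $\Omega$ such that $\Delta U<0$, $U$ is constant on $\partial_0\Omega$, and $U=\log z$ near $\partial_1\Omega$.
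\end{lemma}
\begin{proof}
For the metric $g_\Phi$,
\[
 \Delta z=-2z+q\,\frac{\Phi'}{\Phi}\langle\nabla w,\nabla z\rangle=-(2+q\kappa_\Phi)z .
\]
Hence $\Delta\log z<0$ on the annulus.

Let $U_0$ solve $\Delta U_0=-1$, with boundary values zero on $\partial_0\Omega$ and one on $\partial_1\Omega$. Let $\omega$ be harmonic, with boundary values one on $\partial_0\Omega$ and zero on $\partial_1\Omega$. The maximum principle gives $\omega>0$ in the interior. For large $C$, the function $U_1=U_0-C\omega$ therefore satisfies
\[
 U_1<\log z-\tfrac12\ \text{ on }\{r=2\rho\},\qquad
 U_1>\log z+\tfrac12\ \text{ on }\{r=3\rho\}.
\]

Choose a smooth convex function $\psi$ with $\psi(t)=|t|$ for $|t|\ge1/2$. On the annulus define
\[
 U=\tfrac12\bigl(U_1+\log z-\psi(U_1-\log z)\bigr),
\]
and put $U=U_1$ on the rest of $\Omega$. This is a smooth function with the required boundary behavior. On the annulus,
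\[
 \Delta U=\frac{1-\psi'}2\,\Delta U_1+\frac{1+\psi'}2\,\Delta\log z
 -\frac{\psi''}2\,|\nabla(U_1-\log z)|^2<0,
\]
because $|\psi'|\le1$.
\end{proof}

\subsection{Superharmonic warping}
Let $U_*$ be the value of $U$ on $\partial_0\Omega$. Set
\[
 h=\frac{s\tau}{3\sqrt2},\qquad u=h\,e^{\alpha(U-U_*)},\qquad
 G_\alpha=g_\Omega+u^2g_{S^p}.
\]

\begin{proposition}\label{prop:warp}
For all small $\alpha>0$, the metric $G_\alpha$ on $\Omega\times S^p$ has $\Ric_k>0$. Its inner boundary has induced metric $(s\nu)^2g_{S^b}+h^2g_{S^p}$ and $\II\ge-2/s$.
\end{proposition}
\begin{proof}
Identify the orthonormal frames of $G_\alpha$ with those of the product $G_0$ by rescaling their $S^p$-components. The function
\[
 F_\alpha=\sum_{i=1}^k\sec_{G_\alpha}(e_0,e_i)
\]
then depends smoothly on $\alpha$ and on a point of a fixed compact space of frames.

We have $k\ge a+1=2+p$ and $k\ge b+1=\dim\Omega$. Lemma~\ref{lem:product}, with $j=2$, gives $F_0\ge0$. At a zero of $F_0$, the vector $e_0$ is tangent to $S^p$ and $e_1,\dots,e_k$ form an orthonormal basis of $T\Omega$. At such a frame the warped-product formula gives
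\[
 F_\alpha=-\sum_{i=1}^k\frac{\Hess u(e_i,e_i)}u=-\frac{\Delta u}u
 =-\alpha\,\Delta U-\alpha^2|\nabla U|^2 .
\]
The coefficient of $\alpha$ is positive. Lemma~\ref{lem:perturb} now gives $\Ric_k>0$.

On the inner boundary $u=h$. The principal curvatures along $S^b$ are those of $\partial_0\Omega$, and those along $S^p$ are $O(\alpha)$.
\end{proof}

Fix $\alpha\in(0,1)$ as in the proposition, and so small that $h_1=he^{-\alpha U_*}<1/4$. Near $\partial_1\Omega$ we have $u=h_1z^\alpha$. The concave increasing function $\min\{z,h_1z^\alpha\}$ on $[0,1]$ has a single corner, at $z=h_1^{1/(1-\alpha)}<1/4$. Smoothing this corner concavely gives a profile $\Psi$ with
\[
 \Psi(z)=h_1z^\alpha\qquad(z\ge\tfrac12).
\]

In $(S^n,g_{\Psi,\Phi})$, the set on which $(z_0,|\xi|,\zeta)$ lies in $\{r\le3\rho\}$ is a tube $D^{b+1}\times S^p$. Near the boundary of this tube, $g_{\Psi,\Phi}$ agrees with $G_\alpha$. Replace the tube by $(\Omega\times S^p,G_\alpha)$ and call the result $W$. By Lemma~\ref{lem:sphere} and Proposition~\ref{prop:warp}, it has a smooth metric with $\Ric_k>0$.

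\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:core}]
Multiply lengths in the handle of Lemma~\ref{lem:handle} by $s\tau/3$. Its boundary becomes the product of a $p$-sphere of radius $h$ and a $b$-sphere of radius $s\nu$, and it has $\II\ge3/s$. This boundary is isometric to $\partial W$, where $\II\ge-2/s$. Theorem~\ref{thm:glue} gives a metric with $\Ric_k>0$ on the closed union. It equals $g_{\Psi,\Phi}$ on $\{z_0\le1/2\}$.

The union is diffeomorphic to $E$. To see this, rotate the center of the cap along the half-circle $\{\zeta=0,\ z>0\}$ to $(0,1,0)$. This isotopes the deleted tube, with its product structure, to the standard tubular neighborhood of the great sphere
\[
 S^n\cap(\R^a\times0)\subset\R^a\times\R^{b+1}.
\]
Hence $W\cong D^a\times S^b$ with the standard boundary identification. The handle is a second copy of $D^a\times S^b$, attached by $T$.

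Remove the open disk $\{z_0<1/4\}$. By Lemma~\ref{lem:sphere}, the new boundary has $\II\ge c_0$ for some $c_0>0$. It remains to make this boundary round. Let $\hat g_t$ be the metric induced on the sphere $\{z_0=1/4\}$ by the profiles
\[
 (1-t)\Psi+t\,\id,\qquad(1-t)\Phi+t\,\id .
\]
Each $\hat g_t$ has positive sectional curvature by Lemma~\ref{lem:sphere}, and $\hat g_1$ is the standard round metric of that sphere. Put $g_t=c^2e^{-\Lambda t}\hat g_t$. For large $\Lambda>0$ the form $-\dot g_t$ is positive definite. For small $c>0$ we have $\sec_{g_t}>1$ and $3c/2<c_0$.

Apply Lemma~\ref{lem:neck} with $\eta=1/2$, and rescale the neck so that its inner boundary has metric $\hat g_0$. That boundary then has $\II\ge-3c/2$. The outer boundary is round and has $\II>0$. Attaching the neck by Theorem~\ref{thm:glue} gives a $k$-core metric for $E$. This proves (i).

For (ii), put $m=\max\{a,b\}$. The Gysin sequence gives $H^m(E;\Z)\ne0$ unless $a=b+1$ and the Euler number is $\pm1$. In that exceptional case $E$ is a homology sphere. Since $m\le n-2$, we have $H^m(E^\circ;\Z)\cong H^m(E;\Z)$. By Theorem~\ref{thm:wu}, a $j$-core metric therefore requires $j\ge m+1$.
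\end{proof}

\section{Global consequences and the remaining range}\label{sec:global}

Let $n\ge4$ and $n/2+1\le k\le n-1$. Put
\[
 E=S^{\lfloor n/2\rfloor}\times S^{\lceil n/2\rceil}.
\]
Since $k\ge\lceil n/2\rceil+1$, Theorem~\ref{thm:core} provides a $k$-core metric for $E$. We now use Section~\ref{sec:necks} a second time, with $q=n-2$.

\subsection{Blocks}
A \emph{block} is a compact connected $n$-manifold $X$ with $\Ric_k>0$ and $\II>1$, together with an identification of $\partial X$ with $S^{n-1}$ under which the induced metric is an admissible $g_H$. We write $A(X)=A(H)$. A sufficiently small multiple of the core metric makes $E^\circ$ a block. Fix this block once and for all.

Let $X$ be a block and let $\eps<A(X)$. In Proposition~\ref{prop:hole}, take for $H_0$ the function of $X$, and choose $\eta$ so that $X$ has $\II>1+\eta$. The manifold $X$, with its metric multiplied by $s^2$, can then be attached by Theorem~\ref{thm:glue}. We call this operation \emph{inserting $X$} in the cap. It preserves $\Ric_k>0$. It leaves $g_\Phi$ unchanged outside the concentric cap of radius $3\rho/2$, and it leaves the scaled metric of $X$ unchanged outside any prescribed collar of $\partial X$. The factor $s$ can be arbitrarily small.

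\subsection{Closed manifolds}
\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Fix $\eps<A(E^\circ)$, independently of $N$. Choose $\rho$ so small that the following hold: Proposition~\ref{prop:hole} and \eqref{eq:bilip} apply; there are $N$ disjoint caps of radius $2\rho$ in $S^n$; and $2\rho<\pi/6$, $\beta\cot2\rho\ge1$. Insert $E^\circ$ in each of the concentric caps of radius $\rho$. The result is the $N$-fold connected sum of $E$, with $\Ric_k>0$.

Let $Z$ be the complement of the open caps of radius $2\rho$. It carries the metric $g_\Phi$ and contains $\{w\ge1/2\}$. By \eqref{eq:bilip}, its volume is at least $(\eps/2)^n$ times the round volume of $\{w\ge1/2\}$. This bound does not depend on $N$.

From any point of $Z$, shrink $(z_0,z)$ radially to zero while keeping the direction of $\zeta$ fixed. If $\zeta=0$ initially, choose any direction. This path stays in $Z$, has length at most $\pi/2$, and ends on the sphere $\{w=1\}$. That sphere has diameter at most $\pi$. Hence any two points of $Z$ are at distance at most $2\pi$.

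Each of the remaining $N$ domains has positive Ricci curvature. Its boundary has $\II\ge\beta\cot2\rho\ge1$, by Lemma~\ref{lem:sphere}. The inradius estimate places every point within distance one of $Z$. Thus the diameter is at most $2\pi+2$.
\end{proof}

Corollary~\ref{cor:finite} follows, since these manifolds are simply connected and have $b_{\lfloor n/2\rfloor}\ge N$.

\subsection{Complete manifolds}
\begin{proof}[Proof of Theorem~\ref{thm:open}]
Put $\eps_*=A(E^\circ)/2$ and $X_0=E^\circ$. We construct blocks $X_j$ with $A(X_j)>\eps_*$. Given $X_{j-1}$, choose
\[
 \eps_*<\eps<\min\{A(X_{j-1}),A(E^\circ)\},
\]
and then a small $\rho=\rho_j$. Work in the cap $C(10\rho)$ of $(S^n,g_\Phi)$, and let $r=\arccos z_0$. Consider the two caps of radius $\rho$ whose centers lie on the circle $\{\zeta=0\}$ at $r=3\rho$. Their concentric caps of radius $2\rho$ are disjoint and lie in $\{r\le5\rho\}$. Insert $X_{j-1}$ in one of them and $E^\circ$ in the other.

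Multiply lengths by $\beta^2\cot10\rho$, and call the result $X_j$. Its boundary metric is $g^{\mathrm{out}}$ from \eqref{eq:links}, and it has $\II\ge1/\beta>1$. So $X_j$ is a block. Lemma~\ref{lem:links} gives $A(X_j)>\eps_*$ when $\rho$ is small enough.

Let $Y_j\subset X_j$ be the domain enclosed by $\{r=9\rho_j\}$. We estimate it before the last rescaling. It contains the annulus $\{6\rho_j\le r\le9\rho_j\}$ with the metric $g_\Phi$. This annulus has width $3\rho_j$. By \eqref{eq:bilip}, its volume is at least $c\rho_j^n$, where $c>0$ depends only on $n$ and $\eps_*$. The boundary $\partial Y_j$ has intrinsic diameter at most $9\pi\rho_j$. For small $\rho_j$ it also has
\[
 \II\ge\beta\cot9\rho_j\ge\frac1{10\rho_j}.
\]
The inradius estimate gives
\begin{equation}\label{eq:Y}
 \diam Y_j\le50\rho_j,\qquad\vol Y_j\ge c\rho_j^n .
\end{equation}

When $X_j$ is inserted in $X_{j+1}$, confine the smoothing to a collar disjoint from $Y_j$. Then $Y_{j+1}$ contains a scaled copy of $Y_j$ in its interior. Rescale successively so that all these inclusions are isometric, and put
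\[
 M=\bigcup_jY_j .
\]
This manifold has a smooth metric with $\Ric_k>0$. Let $R_j$ be the length in $M$ that corresponds to $\rho_j$. Since the scale of each insertion can be arbitrarily small, we may arrange that $R_j\to\infty$.

A curve leaving every compact set crosses annuli of width $3R_j$ for all large $j$. Hence $M$ is complete. For $p\in Y_1$, \eqref{eq:Y} gives
\[
 \vol B(p,51R_j)\ge\vol Y_j\ge cR_j^n .
\]
By the Bishop--Gromov inequality, $\vol B(p,R)/R^n$ is nonincreasing. Its limit is therefore at least $c/51^n$.

Finally, $Y_j$ is the connected sum of $j+1$ copies of $E$ with a disk removed. It is simply connected. The manifold $Y_{j+1}$ is obtained from $Y_j$ by attaching further pieces along $(n-1)$-spheres. Since $2\le\lfloor n/2\rfloor\le n-2$, the Mayer--Vietoris sequence shows that each inclusion is injective on $H_{\lfloor n/2\rfloor}$ and increases its rank. Thus $M$ is simply connected and $b_{\lfloor n/2\rfloor}(M)=\infty$.
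\end{proof}

\subsection{Scope of the results}
The metric constructions in this section use only that $E$ has a $k$-core metric with $k\ge2$. They apply equally to the other bundles in Theorem~\ref{thm:core} and to the projective spaces of \cite{RWsums}, with constants depending on the chosen core.

No choice of core can lower the range of $k$. Suppose that $M^n$ has a $k$-core metric with $k\le(n+1)/2$. Theorem~\ref{thm:wu} and Lefschetz duality give, with coefficients in $\Z/2$,
\[
 H_i(M^\circ)=0\quad(i\ge k),\qquad
 H_i(M^\circ,\partial M^\circ)=0\quad(i\le n-k).
\]
Since $n-k\ge k-1$, the manifold $M$ is a homology sphere modulo two. It is therefore orientable, and the same argument applies with integer coefficients. Connected sums of $M$ then have no homology in the intermediate degrees.

This is a limit on what can be placed inside a convex domain with spherical boundary. It is not a finiteness theorem, and the present paper makes no claim about finiteness for $2\le k\le(n+1)/2$.

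\end{document}
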